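\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\twcdo}{\cD^{ch,tw}_X}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\pagestyle{plain}

\title{Modules over twisted chiral differential operators without the Zhu algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arakawa, Chebotarov and Malikov
that identifies modules over an algebra of twisted chiral differential
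operators, at a fixed central character, with twisted $\cD$-modules.
Every module is obtained from a single one, the beta--gamma system on a
formal disc, with the help of an Euler operator. The proof uses no Zhu
algebra, no Zhu induction and no Poincar\'e--Birkhoff--Witt basis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebras}
Twisted chiral differential operators (TCDO) were introduced by Arakawa,
Chebotarov and Malikov \cite{AChM}. They combine the twisted differential
operators of Beilinson and Bernstein \cite{BB} with the chiral differential
operators (CDO) of \cite{MSV,GMS}. For example, cover $\mathbb P^1$ by two
lines with coordinates $x$ and $y=1/x$. The twisted differential operators
$\cD^\la_{\mathbb P^1}$ are glued from two Weyl algebras by the rule
$\partial_y=-x^2\partial_x+\la x$. In the chiral version the Weyl algebras
become beta--gamma systems, the number $\la$ becomes a central field, and
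the rule reads
\[
\partial_y=-(\partial_x)_{(-1)}x^2-2\partial(x)+x_{(-1)}\la .
\]
On a smooth projective variety $X$ that carries a CDO one obtains in the
same way a sheaf of vertex algebras $\twcdo$. It has one central field for
each coordinate on the space
$\Lambda=H^1(X,\Omega^1_X\to\Omega^{2,cl}_X)$, whose points $\nu$ label the
sheaves of twisted differential operators $\cD^\nu_X$.

\subsection{Modules}
A central character of $\twcdo$ is a series
$\chi(z)=\sum\chi_nz^{-n-1}\in\Lambda((z))$. The main result of
\cite{AChM}, Theorem~5.2 there and Theorem~\ref{main} below, concerns
modules generated by their top component. It says that

\medskip
{\it such modules with central character $\chi(z)$ form a category
equivalent to that of $\cD^{\chi_0}_X$-modules when $\chi(z)$ has at most a
simple pole, and all vanish when the pole is of higher order.}
\medskip

The proof in \cite{AChM} goes through Zhu's theory \cite{Zhu}. Section~3 of
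that paper computes the Zhu algebra of a vertex envelope, using the
Poincar\'e--Birkhoff--Witt theorem of \cite{GMS}. A $\cD^{\chi_0}_X$-module
is then induced from the Zhu algebra and divided by the character, and the
result is studied by means of a monomial basis. Chebotarov \cite{Ch} later
enlarged the class of algebras and of modules, again obtaining the functor
from the Zhu algebra. Graded modules over a vertex envelope with a
prescribed top component had been constructed, by generators and relations,
by Li and Yamskulna \cite{LY}.

When a module is given by generators and relations, one has to show that the
relations do not collapse its top. We avoid this question by working inside
a module that visibly exists. Let $V$ and $D$ be the chiral and the ordinary
algebra over a small open set. On the formal neighborhood of a point all
closed forms are exact, so $V$ acts, with any given character, on the formal
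beta--gamma system $W$. If the pole is at most simple, then $D$ acts
faithfully on the top component $W_0$, which consists of power series. Hence
\[
D\subset\End W_0\subset\Hom(W_0,W),
\]
and $D$ generates in the last space a $(V,D)$-bimodule $P$. We show that

\medskip
{\it the inverse equivalence is locally $N\mapsto P\otimes_DN$.}
\medskip

The one structural fact needed is that an Euler operator $L$ splits off the
top of every module (Lemma~\ref{euler}). Applied to $P$, this shows that $N$
survives in $P\otimes_DN$. Applied to the module generated by the graph of a
map, it shows that maps extend.

Several ingredients are borrowed. Malikov and Schechtman
\cite[10.1, 10.2]{MS} proved the analogous equivalence for graded modules
over the chiral de Rham complex by observing that the grading operator $L_0$
kills singular vectors. Lemma~\ref{euler} adapts their idea to the present
case, where modules are not graded and $L$ is only triangular. The
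untwisting on a formal disc appears in \cite[proof of Lemma~4.3]{AChM},
where it serves to check the vertex algebroid axioms; its part involving a
2-form comes from \cite{GMS}. The graph argument is the classical one for
uniqueness of simple highest weight modules. Our contribution is the
bimodule $P$, and the observation that together with these ideas it replaces
Zhu's theory. From \cite{AChM} we assume only the construction of the
sheaves that occur in the statement.

\section{Preliminaries}

\subsection{Definitions}
We work over $\CC$. Vertex algebras \cite{K} are $\ZZ_{\geq0}$-graded and
their morphisms preserve the grading. Modules need not be graded. For $a$ of
conformal weight $\Delta_a$ we write $a_n=a_{(n+\Delta_a-1)}$; whenever this
notation is used, $a$ is homogeneous. On every module, the Borcherds
identity gives
\begin{gather}
\label{comm}
[a_m,b_n]=\sum_{j\geq0}\binom{m+\Delta_a-1}{j}(a_{(j)}b)_{m+n},
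\qquad(\partial a)_n=-(n+\Delta_a)a_n,\\
\label{nop}
(a_{(-1)}b)_n=\sum_{m\leq-\Delta_a}a_mb_{n-m}+\sum_{m>-\Delta_a}b_{n-m}a_m .
\end{gather}
It expands $(a_{(j)}b)_n$ in a similar way for every $j$. By induction, if
$v$ lies in the subalgebra generated by a set $S$ of homogeneous elements,
then for each vector $y$ of a module
\begin{equation}
\label{expand}
v_ny\in\operatorname{span}\{a^1_{n_1}\cdots a^r_{n_r}y:\
a^s\in S,\ n_1+\dots+n_r=n\}.
\end{equation}

The weight zero component of a vertex algebra $R$ is a commutative ring and
generates a commutative vertex subalgebra. So a homomorphism $A\to R_0$
induces a map $\Omega^1_A\to R_1$, $f\,dg\mapsto f_{(-1)}\partial g$. If
$\tau\in R_1$ and $\tau_{(0)}f=\xi f$ for a derivation $\xi$ of $A$, then
\eqref{comm} and skew-symmetry give, for $\theta\in\Omega^1_A$,
\begin{equation}
\label{forms}
\tau_{(0)}\theta=\Lie_\xi\theta,\qquad
\theta_{(0)}\tau=-\iota_\xi d\theta,\qquad
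\tau_{(1)}\theta=\theta_{(1)}\tau=\iota_\xi\theta .
\end{equation}

The space $R_{\leq1}=R_0\oplus R_1$, with the operations that stay within
it, is a \emph{1-truncated vertex algebra}. Each 1-truncated vertex algebra
is the part $V_{\leq1}$ of a vertex algebra $V$, its \emph{vertex envelope},
such that $V_{\leq1}$ generates $V$ and every morphism
$V_{\leq1}\to R_{\leq1}$ extends to a morphism $V\to R$ \cite[\S9]{GMS}.

\subsection{The formal beta--gamma system}
\label{betagamma}
Let $B=\CC[[t_1,\dots,t_q]]$. By \cite[3.1 and Theorem~3.2]{MSV}, the
beta--gamma system remains a vertex algebra when its polynomial coefficients
are replaced by power series. This gives a vertex algebra $W$ with $W_0=B$
and elements $p_i\in W_1$ such that, for $g\in B$,
\[
p_{i(0)}g=\frac{\partial g}{\partial t_i},\qquad
p_{i(0)}p_j=p_{i(1)}p_j=0,\qquad
\partial g=\sum_i\Big(\frac{\partial g}{\partial t_i}\Big)_{(-1)}\partial t_i .
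\]
We regard a formal 1-form $\sum g_i\,dt_i$ as the element
$\sum g_{i(-1)}\partial t_i$ of $W_1$.

\subsection{Twisted chiral differential operators}

\subsubsection{The sheaves}
We recall the definitions of \cite[\S\S4.2, 4.3]{AChM}. Let $X$ be a smooth
projective variety with a fixed CDO. Put
$\Lambda=H^1(X,\Omega^1_X\to\Omega^{2,cl}_X)$ for the universal TCDO, and
$\Lambda=H^1(X,\Omega^{1,cl}_X)$ for its locally trivial version. Let
$\{\la_k\}$ be a basis of $\Lambda^*$, and let $H=\CC[\partial^j\la_k]$ be
the commutative vertex algebra of differential polynomials in the $\la_k$,
each $\la_k$ having weight~1.

The construction uses an affine cover of $X$. By a \emph{chart} we mean a
nonempty connected affine open subset $U=\Spec A$ of a member of this cover.
Charts form a basis of the topology. A chart carries a frame of commuting
vector fields $\xi_i$, with dual 1-forms $\omega^i$; we write
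$\iota_i=\iota_{\xi_i}$. It also carries a closed 3-form $\alpha$, which
comes from the CDO, and closed 2-forms $\beta_k$, which are components of
\v Cech cocycles representing the basis of $\Lambda$ dual to $\{\la_k\}$. In
the locally trivial version $\beta_k=0$.

The sheaf $\twcdo$ is associated with a presheaf $U\mapsto V=V(U)$ on
charts. Here $V$ is the vertex envelope of
\begin{equation}
\label{V1}
V_0=A,\qquad
V_1=\Omega^1_A\oplus\bigoplus_kA_{(-1)}\la_k\oplus\bigoplus_i\tau_{i(-1)}A,
\end{equation}
where the $\la_k$ are central and, for $f\in A$,
\begin{equation}
\label{rel}
\tau_{i(0)}f=\xi_if,\quad \tau_{i(1)}\tau_j=0,\quad
\tau_{i(0)}\tau_j=c_{ij}:=\iota_i\iota_j\alpha+
\sum_k(\iota_i\iota_j\beta_k)_{(-1)}\la_k .
\end{equation}
The transition maps fix functions and the $\la_k$. On the lift of a vector
field $\xi$ they are those of the CDO, corrected by
$-\sum_k(\iota_\xi\gamma_k)\la_k$, where the 1-forms $\gamma_k$ are the
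remaining components of the same cocycles.

The operations ${}_{(-1)}$ and ${}_{(0)}$ make $V_1/\Omega^1_A$ a Lie
algebroid over $A$. For $\nu\in\Lambda$, let $D^\nu(U)$ be its enveloping
algebra modulo the relations $\la_k=\la_k(\nu)$. Thus $D^\nu(U)$ is
generated by $A$ and the $\tau_i$, with
\[
[\tau_i,f]=\xi_if,\qquad
[\tau_i,\tau_j]=\sum_k\la_k(\nu)\,\iota_i\iota_j\beta_k ,
\]
and these algebras are glued by means of $\sum_k\la_k(\nu)\gamma_k$. This is
the \v Cech definition of the sheaf $\cD^\nu_X$ of twisted differential
operators.

\subsubsection{Generators and relations}
Suppose that $R$ is a vertex algebra with a homomorphism $A\to R_0$, central
elements $\la_k\in R_1$, and elements $\tau_i\in R_1$ satisfying
\eqref{rel}. The main example is $R=V$. Let $J\subset R$ be the commutative
vertex subalgebra generated by $A$ and the $\la_k$. The $\tau_i$ and the
homogeneous elements of $J$ will be called \emph{letters}. For $n\geq0$ the
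operator $\tau_{i,n}$ preserves $J$, because it kills the vacuum, commutes
with the modes of $\la_k$, and satisfies $[\tau_{i,n},f_m]=(\xi_if)_{n+m}$.
Also $c_{ij}\in J$. So by \eqref{comm}, for any two letters $a,b$,
\begin{equation}
\label{letters}
[a_m,b_n]\in\operatorname{span}\{u_{m+n}:\ u\in J\}.
\end{equation}

\begin{lem}
\label{pres}
For any such $R$ there is a morphism $V\to R$ that sends $f$, $\la_k$,
$\tau_i$ to the elements of the same name.
\end{lem}

\begin{proof}
The diagonal elements of $V\times R$ again satisfy \eqref{rel}. Let $G$ be
the subalgebra that they generate, and form $J$ inside $G$. In a product of
modes of letters applied to the vacuum, use \eqref{letters} to move the
$\tau_{i,n}$ with $n<0$ to the left. All other modes preserve $J$. Hence $G$
is spanned by the vectors $\tau_{i_1,n_1}\cdots\tau_{i_r,n_r}u$ with $n_s<0$
and $u\in J$. In particular $G_{\leq1}$ is the sum of the images of the
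summands in \eqref{V1}, so the projection $G_{\leq1}\to V_{\leq1}$ is
bijective. Its inverse extends to a morphism $V\to G$, which we compose with
the projection to $R$.
\end{proof}

\section{Modules over a twisted CDO}

\subsection{The main result}
As in \cite[\S5.1]{AChM}, a \emph{$\twcdo$-module} is a sheaf $\cM$ of
modules over $\twcdo$ that is generated by a subsheaf $\cM_0$ with
\[
v_n\cM_0=0\quad(n>0),\qquad v_0\cM_0\subset\cM_0
\]
for all local sections $v$ of $\twcdo$. No quasi-coherence is assumed, here
or for $\cD^\nu_X$-modules. We shall see that $\cM_0$ is determined by $\cM$
and is preserved by all morphisms.

A series $\chi(z)=\sum_n\chi_nz^{-n-1}\in\Lambda((z))$ defines a
one-dimensional $H$-module $\CC_\chi$, on which $\la_{k,n}$ acts as
$\la_k(\chi_n)$. Let $Mod_\chi\text{-}\twcdo$ be the category of
$\twcdo$-modules on which the $\la_{k,n}$ act by these scalars. One says
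that $\chi$ has \emph{regular singularity} if $\chi_n=0$ for all $n>0$.

\begin{thm}[{\cite[Theorem 5.2]{AChM}}]
\label{main}
\leavevmode
\begin{enumerate}
\item If $\chi$ does not have regular singularity, then every object of
$Mod_\chi\text{-}\twcdo$ is zero.
\item If $\chi$ has regular singularity, then the zero modes make $\cM_0$ a
$\cD^{\chi_0}_X$-module, and
\[
\Phi:\ Mod_\chi\text{-}\twcdo\to Mod\text{-}\cD^{\chi_0}_X,\qquad
\cM\mapsto\cM_0,
\]
is an exact functor and an equivalence of categories.
\item Both statements also hold for the locally trivial TCDO.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{main}}
The argument applies to both choices of $\Lambda$, so (3) needs no separate
proof. If $\chi_n\neq0$ for some $n>0$, then some $\la_{k,n}$ is a nonzero
scalar that kills $\cM_0$. Hence $\cM_0=0$ and $\cM=0$, which proves (1).

Now let $\chi$ have regular singularity. Until sect.~\ref{sheaves} we fix a
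chart $U$ and write $V=V(U)$, $D=D^{\chi_0}(U)$. A \emph{module} will mean a
$V$-module on which $\la_{k,n}=\la_k(\chi_n)$.

\subsubsection{Singular vectors and the Euler operator}
For a module $M$ put
\[
\Sing M=\{y\in M:\ v_ny=0\text{ for all }v\in V,\ n>0\}.
\]
By \eqref{comm}, this space is stable under all zero modes. On it,
\eqref{nop} gives $(f_{(-1)}v)_0=f_0v_0$ for $f\in A$. Since
$(\partial f)_0=0$, it follows that $\theta_0$ kills $\Sing M$ for every
$\theta\in\Omega^1_A$. Finally, $[v_0,a_0]=(v_{(0)}a)_0$ for $v\in V_1$, by
\eqref{comm}. These identities say that the zero modes define an action of
the Lie algebroid $V_1/\Omega^1_A$. As $\la_{k,0}=\la_k(\chi_0)$, the space
$\Sing M$ is a $D$-module.

Define the \emph{Euler operator} on $M$ by
\[
L=\sum_i(\omega^i_{(-1)}\tau_i)_0
=\sum_i\Big(\sum_{m<0}\omega^i_m\tau_{i,-m}+\sum_{m\geq0}\tau_{i,-m}\omega^i_m\Big).
\]
The right-hand factor of each term kills $\Sing M$, so $L$ kills $\Sing M$.
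Since the frame commutes, $\Lie_{\xi_j}\omega^i=0$. Therefore \eqref{comm},
\eqref{forms} and \eqref{rel} give
\[
[\omega^i_m,\tau_{j,n}]=-n\,\delta_{ij}\delta_{m,-n},\quad
[\tau_{i,-m},\tau_{j,n}]=(c_{ij})_{n-m},\quad
[\tau_{i,-m},f_n]=(\xi_if)_{n-m}.
\]
Summing over $m$ by \eqref{nop}, and using
$\sum_i(\xi_if)\omega^i=\partial f$, we obtain
\begin{equation}
\label{L}
[L,f_n]=-nf_n,\qquad[L,\tau_{j,n}]=-n\tau_{j,n}+(u_j)_n,
\end{equation}
where $u_j=\sum_i\omega^i_{(-1)}c_{ij}$ lies in $J$.

\begin{lem}
\label{euler}
Let $M$ be a module generated by a $D$-submodule $N\subset\Sing M$. Then
\begin{enumerate}
\item[(a)] every nonzero submodule of $M$ contains a nonzero singular vector;
\item[(b)] $\Sing M=N$ and $M=N\oplus LM$.
\end{enumerate}
\end{lem}

\begin{proof}
First, the zero modes of letters preserve $N$. For $\tau_i$ this is assumed.
For $u\in J$ and $y\in N$, \eqref{expand} writes $u_0y$ in terms of products
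of commuting modes of functions and of the $\la_k$, with indices adding up
to $0$. Such a product kills $y$ unless all its indices are $0$.

By \eqref{expand}, $M$ is spanned by the \emph{monomials}
$a^1_{n_1}\cdots a^r_{n_r}y$, where the $a^s$ are letters and $y\in N$. Call
$-\sum n_s$ the \emph{weight} of the monomial, and the number of $\tau$'s
among its letters its \emph{order}. We claim that
\begin{equation}
\label{low}
\text{monomials of weight $0$ lie in $N$, and those of negative weight vanish.}
\end{equation}
Use induction on $r$. If some $n_s>0$, move that mode to the right until it
kills $y$. By \eqref{letters}, what remains is a combination of shorter
monomials of the same weight. If no $n_s$ is positive, then all are $0$, so
the weight is $0$ and the monomial lies in $N$.

(a) Let $M_{\leq e}$ be the span of the monomials of weight at most $e$.
Then $M_{\leq-1}=0$ by \eqref{low}, and $v_nM_{\leq e}\subset M_{\leq e-n}$
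by \eqref{expand}. Given a submodule $K\neq0$, take the least $e$ with
$K\cap M_{\leq e}\neq0$. This intersection consists of singular vectors.

(b) Put $F_{-1}=N$, and for $l\geq0$ let $F_l$ be the span of the monomials
of order at most $l$. The modes of $\la_k$ are scalars. So by
\eqref{expand}, applied to $J$, the space $F_l$ is spanned by those of its
monomials whose letters are functions and $\tau$'s. If $w$ is such a
monomial and has weight $e$, then \eqref{L} and $LN=0$ give
\[
Lw\equiv ew\pmod{F_{l-1}}.
\]
If $e\leq0$, then $w\in N\subset F_{l-1}$ by \eqref{low}. Thus $F_l/F_{l-1}$
is spanned by eigenvectors of $L$ with positive eigenvalues. Hence $L$ is
bijective on each $F_l/F_{l-1}$, and therefore on $M/N$. Since $LN=0$, it
follows that $\ker L=N$ and $M=N\oplus LM$. Finally,
$N\subset\Sing M\subset\ker L$.
\end{proof}

\subsubsection{Extension of morphisms}

\begin{lem}
\label{extend}
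Let $M$ and $N$ be as in Lemma~\ref{euler}, and let $M'$ be any module. Each
$D$-linear map $\phi:N\to\Sing M'$ extends uniquely to a morphism $M\to M'$.
\end{lem}

\begin{proof}
The graph $\Gamma$ of $\phi$ is a $D$-submodule of $\Sing(M\oplus M')$. Let
$\widetilde\Gamma$ be the module that it generates. The projection
$\widetilde\Gamma\to M$ is onto. Its kernel meets
$\Sing\widetilde\Gamma=\Gamma$ in $0$, and so vanishes, by
Lemma~\ref{euler}. Thus $\widetilde\Gamma$ is the graph of an extension of
$\phi$. The extension is unique because $N$ generates $M$.
\end{proof}

\subsubsection{Construction of modules}

\begin{lem}
\label{exist}
For every $D$-module $N$ there is a module $M$, generated by $\Sing M$, such
that $\Sing M=N$ as a $D$-module.
\end{lem}

\begin{proof}
\emph{Step 1: one module.} Choose a point $x\in U$ and let
$B=\widehat\cO_{X,x}$. Since $U$ is irreducible, $A\subset B$. The forms
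$\omega^i$, $\alpha$, $\beta_k$ are closed, so by the formal Poincar\'e
lemma
\[
\omega^i=dt_i,\qquad\alpha=d\eta,\qquad\beta_k=d\mu_k
\]
over $B$, with $t_i(x)=0$. Then $B=\CC[[t_1,\dots,t_q]]$ and
$\xi_i=\partial/\partial t_i$. Take $W$ as in sect.~\ref{betagamma}, and put
\[
\hat\tau_i=p_i-\iota_i\eta-\sum_k\iota_i\mu_k\otimes\la_k\ \in\ W\otimes H .
\]
The terms subtracted from $p_i$ lie in the commutative subalgebra generated
by $B$ and $H$. So $\hat\tau_{i(0)}f=\xi_if$, and by \eqref{forms}
\begin{align*}
\hat\tau_{i(1)}\hat\tau_j&=-\iota_i\iota_j\eta-\iota_j\iota_i\eta=0,\\
\hat\tau_{i(0)}\hat\tau_j&=(\iota_jd\iota_i-\Lie_{\xi_i}\iota_j)\eta
+\sum_k(\iota_jd\iota_i-\Lie_{\xi_i}\iota_j)\mu_k\otimes\la_k .
\end{align*}
By Cartan's formula, $\iota_jd\iota_i-\Lie_{\xi_i}\iota_j=\iota_i\iota_jd$.
Hence the $\hat\tau_i$ satisfy \eqref{rel}, and Lemma~\ref{pres} gives a
morphism $V\to W\otimes H$. Through it $W=W\otimes\CC_\chi$ becomes a
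module.

Since $\chi$ has regular singularity, \eqref{expand} shows that $h_m$ kills
$\CC_\chi$ for $h\in H$, $m>0$. So $(w\otimes h)_n$ acts as
$\sum_{m\leq0}w_{n-m}h_m$, and therefore
\begin{equation}
\label{filt}
v_nW_{\leq e}\subset W_{\leq e-n}\quad(v\in V),\qquad\text{where }
W_{\leq e}=\bigoplus_{j\leq e}W_j .
\end{equation}
In particular $B=W_0$ is a $D$-submodule of $\Sing W$. Functions act on it
by multiplication, and $\tau_i$ acts as
$\partial/\partial t_i-\sum_k\la_k(\chi_0)\iota_i\mu_k$. Each element of $D$
can be written as $\sum_If_I\tau_1^{I_1}\cdots\tau_q^{I_q}$ with $f_I\in A$.
Unless all $f_I$ vanish, it acts on $B$ as a differential operator with
nonzero principal symbol. Thus $D\subset\End_\CC B$.

\emph{Step 2: all modules.} Let $E=\bigcup_e\Hom_\CC(B,W_{\leq e})$, and let
modes act on $E$ by composition on the left. By \eqref{filt}, each element
of $E$ is killed by $v_n$ for $n\gg0$. The module axioms hold in $E$ because
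they hold after evaluation at each element of $B$. The algebra $D$ acts on
$E$ by composition on the right, and this action commutes with all modes.

By \eqref{filt} again, $D\subset\End_\CC B$ is a left $D$-submodule of
$\Sing E$. Let $P\subset E$ be the module that it generates. Then $P$ is
stable under the right action of $D$, and Lemma~\ref{euler}(b) gives a
decomposition of right $D$-modules $P=D\oplus LP$. Now let $V$ act on the
first factor of
\[
M=P\otimes_DN=N\oplus(LP\otimes_DN).
\]
The summand $N=D\otimes_DN$ generates $M$ and consists of singular vectors,
and the zero modes induce on it the given action of $D$. By
Lemma~\ref{euler}(b), it is all of $\Sing M$.
\end{proof}

\subsubsection{Passage to sheaves}
\label{sheaves}
Let $\cM\in Mod_\chi\text{-}\twcdo$. For each chart $U$, the space
$\cM_0(U)$ is a $D^{\chi_0}(U)$-submodule of $\Sing\cM(U)$. The action by
zero modes commutes with restriction, so $\cM_0$ is a
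$\cD^{\chi_0}_X$-module. Let $M(U)\subset\cM(U)$ be the $V(U)$-submodule
generated by $\cM_0(U)$. Since $\cM_0$ generates $\cM$, the sheaf associated
with $U\mapsto M(U)$ is $\cM$. By Lemma~\ref{euler}(b), $\cM_0$ consists
exactly of the sections all of whose germs are singular. So morphisms
preserve $\cM_0$, and $\Phi$ is a functor.

\emph{$\Phi$ is exact.} Fix a frame near $x\in X$. Lemma~\ref{euler}(b)
gives $\cM_x=(\cM_0)_x\oplus L\cM_x$, and every morphism respects this
decomposition. So $\cM\mapsto(\cM_0)_x$ is a direct summand of the exact
functor $\cM\mapsto\cM_x$.

\emph{$\Phi$ is fully faithful.} By Lemma~\ref{extend}, a morphism
$\cM_0\to\cM'_0$ extends uniquely to maps $M(U)\to\cM'(U)$. By uniqueness
these commute with restriction. So they define a morphism $\cM\to\cM'$,
which is the only extension.

\emph{$\Phi$ is essentially surjective.} Let $\cN$ be a
$\cD^{\chi_0}_X$-module. For each chart $U$, let $M(U)$ be the module that
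Lemma~\ref{exist} attaches to $\cN(U)$. If $U'\subset U$, then $M(U')$ is a
module over $V(U)$, and Lemma~\ref{extend} extends $\cN(U)\to\cN(U')$ to a
map $M(U)\to M(U')$. By uniqueness these maps form a presheaf on charts. The
associated sheaf $\cM$ is a sheaf of modules over $\twcdo$ with character
$\chi$; the condition that $v_ny=0$ for $n\gg0$ survives sheafification
because all open subsets of $X$ are quasi-compact. Sheafification preserves
injections, so $\cN\subset\cM$. This subsheaf generates $\cM$. Since
$\cN(U)=\Sing M(U)$, it is killed by positive modes and preserved by zero
modes. Hence $\cM\in Mod_\chi\text{-}\twcdo$ and $\Phi(\cM)=\cN$. This
proves Theorem~\ref{main}. \qed

\begin{rem}
A quasi-inverse of $\Phi$ is unique up to isomorphism. So the functor just
constructed is isomorphic to the functor $\mathcal Zhu_\chi$ of \cite{AChM},
and on a flag manifold it produces the sheaves of
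$\hat{\mathfrak g}$-modules studied in \cite[\S6]{AChM}.
\end{rem}

\end{document}
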